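\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\ip}[2]{(#1\,|\,#2)}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\MIN}{\mathrm{MIN}}
\newcommand{\MAX}{\mathrm{MAX}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\title[Completely bounded norms of finite rank maps]{Completely
bounded norms of finite rank maps and creation operators on the
Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A bounded linear map $u$ of rank $n$ between operator spaces is
shown to satisfy $\|u\|_{\cb}\le\frac{n+1}{2}\|u\|$. The constant
is the best possible for every odd $n$, and is within $1/(4n)$ of
the best possible for even $n$. All cases of equality come from
the creation operators in the middle of the anti-symmetric Fock
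space. Paulsen's constant $\alpha(\ell_2^n)$ is thereby calculated
for odd $n$. The constant $\alpha(\ell_\infty^n)$ is shown to lie
between $\sqrt{n/2}$ and $\sqrt{(n+1)/2}$.
\end{abstract}

\maketitle

\section*{Introduction and Preliminaries}

It is a basic fact about operator spaces that a bounded linear map
$u$ of rank $n$ is completely bounded, with
$\|u\|_{\cb}\le n\|u\|$ (\cite[Section 2.2]{EffRua00}). Let
$\alpha(n)$ be the least constant which can replace $n$ in this
inequality for all maps of rank at most $n$. The problem of
finding it goes back to Paulsen \cite{Paulsen92}. He attached to a
normed space $E$ the completely bounded norm $\alpha(E)$ of the
identity map from its minimal to its maximal operator space
structure, and $\alpha(n)$ is the supremum of $\alpha(E)$ for
$\dim E\le n$.

For $n\ge2$, Paulsen obtained the estimates
\[
\max_{1\le k\le n}\sqrt{k(n-k+1)}\le\alpha(\ell_2^n)\le\frac
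n{\sqrt2},\qquad
\sqrt{\frac n2}\le\alpha(\ell_\infty^n)\le\sqrt{n-1}
\]
(see \cite{Paulsen92,Paulsen96} and \cite[Chapter 14]{Paulsen02};
the lower bound for $\ell_\infty^n$ rests on work of Loebl and of
Haagerup \cite{Haagerup85}). For general spaces, the best
estimates known to us are $n/2\le\alpha(n)\le n/2^{1/4}$, the
upper one being due to Ricard (see \cite{Pisier03}). Thus in each
of the three cases the order of growth was known, but the leading
coefficient was not. For recent work at the other end of the
scale, on spaces with $\alpha(E)=1$, see \cite{Ray26}.

In this paper we find all three coefficients. We prove in
Theorem~\ref{thm:1} that $\alpha(E)\le(n+1)/2$ for every complex
normed space of dimension $n$, and in Theorem~\ref{thm:2} we
describe the cases of equality. It follows (Theorem~\ref{thm:3})
that
\[
\alpha(n)=\alpha(\ell_2^n)=\frac{n+1}2\qquad(n\mbox{ odd}),
\]
and that Hilbert space is the only extremal space. For even $n$ we
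do not obtain the exact value: both constants are confined to an
interval of length less than $1/(4n)$ and are strictly smaller
than $(n+1)/2$. Finally, Theorem~\ref{thm:4} gives
$n/2\le\alpha(\ell_\infty^n)^2\le(n+1)/2$ for every $n$.

Our starting point is the paper \cite{NeaRus06} of Neal and Russo.
They represent the Hilbertian operator spaces $H_n^k$ of
\cite{NeaRus03}, which appear in another form in Arazy and
Friedman \cite{AraFri78}, by the creation operators
$C_h:\wedge^{k-1}\CC^n\to\wedge^k\CC^n$. They then compute
completely bounded norms from the row and column sums of these
operators, which for an orthonormal basis are
\begin{equation}\label{eq:sums}
\sum_{i=1}^nC_{e_i}C_{e_i}^*=kI,\qquad
\sum_{i=1}^nC_{e_i}^*C_{e_i}=(n-k+1)I.
\end{equation}
The two constants add up to $n+1$ whatever $k$ is. This is what
one gets by averaging the triple product identity
$C_hC_h^*C_h=\|h\|^2C_h$. We average the triple product $aa^*a$ in
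the same way over an arbitrary $n$-dimensional space of operators,
where the identity survives as an inequality. Since unitary
invariance is no longer available, it is replaced by an
integration by parts against $e^{-\|z\|^2}$, a device familiar
from Stein's method.

Fourth moments and creation operators have been paired before, for
other inequalities, by Haagerup and Musat \cite{HaaMus07} and
recently by Li and Shi \cite{LiShi26}. The operators which turn
out to be extremal here are those used by Haagerup and Itoh
\cite{HaaIto95} for the noncommutative Grothendieck inequality.
The lower bounds in this paper are the known ones, and their short
proofs are included for completeness. What is new are the upper
bounds and the description of equality.

We now fix notation. Scalars are complex, and inner products
$\ip{\cdot}{\cdot}$ are linear in the first variable. An {\it
operator space} is a subspace $Y\subset B(H)$, with $M_N(Y)$
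normed as a subspace of $B(H^N)$, and $\|u\|_{\cb}$ is the
supremum over $N$ of the norms of the maps
$[y_{ij}]\mapsto[u(y_{ij})]$.

We write an $n$-dimensional normed space as $E=(\CC^n,\|\cdot\|)$
and its dual as $E^*=(\CC^n,\|\cdot\|_*)$, the pairing being
$\sum z_iw_i$. For operators $A_1,\ldots,A_n$ we put
$A(z)=\sum z_iA_i$. In the operator space $\MIN(E)$, the norm of
$\sum e_i\otimes B_i\in M_N(E)$ is
$\sup\{\|B(w)\|:\|w\|_*\le1\}$. In $\MAX(E)$ it is the supremum of
$\|\sum A_i\otimes B_i\|$ over all contractions $A:E\to B(H)$.
Therefore
\begin{equation}\label{eq:alpha}
\alpha(E)=\|\mathrm{id}:\MIN(E)\to\MAX(E)\|_{\cb}
=\sup\Big\|\sum_{i=1}^nA_i\otimes B_i\Big\|,
\end{equation}
where the supremum is over all Hilbert space operators satisfying
\begin{equation}\label{eq:contr}
\|A(z)\|\le\|z\|,\qquad\|B(w)\|\le\|w\|_*\qquad(z,w\in\CC^n).
\end{equation}
It is clear from (\ref{eq:alpha}) that $\alpha(E)=\alpha(E^*)$,
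and that $\alpha(E)\le d(E,F)\alpha(F)$, where $d$ is the
Banach--Mazur distance.

If $u$ is a bounded map of finite rank on an operator space $Y$
and $E=Y/\ker u$, then the quotient map $Y\to\MIN(E)$ is
completely contractive, so that $\|u\|_{\cb}\le\alpha(E)\|u\|$.
Together with (\ref{eq:alpha}), this gives
\begin{equation}\label{eq:alphan}
\alpha(n)=\sup\{\alpha(E):\dim E\le n\}.
\end{equation}

The paper has three sections. Section~\ref{sec:1} contains the
upper bound for maps of rank $n$. In section~\ref{sec:2} we bring
in the Fock space, show that the bound is attained, and identify
the extremal operators. Section~\ref{sec:3} treats $\ell_\infty^n$
and $\ell_1^n$ and closes with some open problems.

\section{Completely bounded norms of maps of rank $n$}\label{sec:1}

Fix $E=(\CC^n,\|\cdot\|)$. By an {\it $E$-system} we mean
operators $A_1,\ldots,A_n$, $B_1,\ldots,B_n$ on one nonzero
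Hilbert space $H$ which satisfy (\ref{eq:contr}), and such that
each $B_j$ commutes with each $A_i$ and $A_i^*$. We always write
\[
X=\sum_{i=1}^nA_iB_i,\qquad t=\|X\|,
\]
and call $t$ the {\it value} of the system. The operator $X$ is
unaffected by a change of basis in $E$, provided that the dual
basis is used in $E^*$. The operators $A_i\otimes I$ and
$I\otimes B_i$ coming from (\ref{eq:alpha}) form an $E$-system.

A {\it norming pair} for a system is a pair of unit vectors
$(\xi,\eta)$ with
\[
X\xi=t\eta,\qquad X^*\eta=t\xi.
\]

\begin{lemma}\label{lem:ultra}
If $t$ is the limit of the values of a sequence of $E$-systems,
then there is an $E$-system of value $t$ which has a norming pair.
In particular this holds for $t=\alpha(E)$.
\end{lemma}

\begin{proof}
Let $X_m$ be the operator belonging to the $m$-th system, and
choose unit vectors with $\ip{X_m\xi_m}{\eta_m}\to t$. By
(\ref{eq:contr}) the operators of the systems are uniformly
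bounded. Their ultraproducts along a free ultrafilter form an
$E$-system on the ultraproduct of the Hilbert spaces. For this
system $\|X\|\le t$ and $\ip{X\xi}{\eta}=t$, where $\xi=(\xi_m)$
and $\eta=(\eta_m)$. Equality in the Cauchy--Schwarz inequality
gives $X\xi=t\eta$ and $X^*\eta=t\xi$.
\end{proof}

Put $\phi(z)=\|z\|^2$, and let $\mu$ be the probability measure on
$\CC^n$ whose density is proportional to $e^{-\phi}$. We use the
Wirtinger derivatives $\partial_i=\partial/\partial z_i$ and
$\bar\partial_i=\partial/\partial\bar z_i$. The function $\phi$ is
locally Lipschitz, so that
\[
w(z)=(\partial_1\phi(z),\ldots,\partial_n\phi(z))
\]
is defined almost everywhere. If $E=\ell_2^n$, then $\mu$ is the
standard complex Gaussian measure and $w(z)=\bar z$.

\begin{lemma}\label{lem:parts}
\begin{description}
\item[(a)] $\|w(z)\|_*\le\|z\|$ for almost every $z$.
\item[(b)] $\int w_if\,d\mu=\int\partial_if\,d\mu$ for every
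polynomial $f$ in $z$ and $\bar z$, with scalar or operator
coefficients.
\item[(c)] $\int\phi\,Q\,d\mu=(n+1)\int Q\,d\mu$ for every
real quadratic form $Q$ on $\CC^n$.
\end{description}
\end{lemma}

\begin{proof}
(a) At a point of differentiability, the derivative of $\phi$ in
the direction $h$ is $2\,\mathrm{Re}\sum w_i(z)h_i$. By the
triangle inequality it is at most $2\|z\|\|h\|$. Multiplying $h$
by a suitable scalar of modulus one gives
$|\sum w_i(z)h_i|\le\|z\|\|h\|$.

(b) We may take $f$ scalar. The function $fe^{-\phi}$ is locally
Lipschitz, and it and its gradient decay faster than any power of
$\|z\|$. Integrating along lines parallel to the real coordinate
axes shows that each of its first partial derivatives has Lebesgue
integral zero. It remains to note that
$\partial_i(fe^{-\phi})=(\partial_if-w_if)e^{-\phi}$ almost
everywhere.

(c) Since $\CC^n$ has real dimension $2n$, a dilation gives
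\[
\int Qe^{-\lambda\phi}\,dz=\lambda^{-n-1}\int Qe^{-\phi}\,dz
\qquad(\lambda>0).
\]
Differentiate at $\lambda=1$.
\end{proof}

Given an $E$-system, we abbreviate $a=A(z)$ and $b=B(w(z))$. By
(\ref{eq:contr}) and Lemma~\ref{lem:parts}(a), almost everywhere
\begin{equation}\label{eq:ab}
\|a\|^2\le\phi,\qquad\|b\|^2\le\phi.
\end{equation}
The role of the sums (\ref{eq:sums}) is played by
\[
S=\int aa^*\,d\mu,\qquad T=\int a^*a\,d\mu.
\]

\begin{lemma}\label{lem:key}
Let $(\xi,\eta)$ be a norming pair for an $E$-system of value $t$,
and put $r=\ip{S\eta}{\eta}$ and $s=\ip{T\xi}{\xi}$. Then
\begin{equation}\label{eq:key}
(n+1-2t)(r+s)=\int(D_1+D_2+D_3)\,d\mu,
\end{equation}
where the functions
\begin{align*}
D_1&=\phi^{-1}\|ba^*a\xi-\phi\,a^*\eta\|^2,\\
D_2&=\|a^*a\xi\|^2-\phi^{-1}\|ba^*a\xi\|^2,\\
D_3&=\ip{(\phi I-aa^*)a\xi}{a\xi}
\end{align*}
are nonnegative almost everywhere.
\end{lemma}

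\begin{proof}
Nonnegativity follows from (\ref{eq:ab}). Since $a$ is linear and
$a^*$ is conjugate linear in $z$,
\[
\partial_i(aa^*a)=A_ia^*a+aa^*A_i.
\]
By Lemma~\ref{lem:parts}(b), $\int w_i\,aa^*a\,d\mu=A_iT+SA_i$.
Multiply by $B_i$, which commutes with $T$, and sum over $i$. This
gives
\[
\int aa^*a\,b\,d\mu=XT+SX.
\]
Apply both sides to $\xi$ and take the inner product with $\eta$.
As $b$ commutes with $a$ and $a^*$, we obtain
\begin{equation}\label{eq:cross}
\int\ip{ba^*a\xi}{a^*\eta}\,d\mu
=\ip{T\xi}{X^*\eta}+\ip{SX\xi}{\eta}=t(r+s).
\end{equation}
On the other hand, Lemma~\ref{lem:parts}(c) gives
\begin{equation}\label{eq:diag}
\int\phi\,\big(\|a\xi\|^2+\|a^*\eta\|^2\big)\,d\mu=(n+1)(r+s).
\end{equation}
Finally, expanding $D_1$ and $D_3$, we find that
\[
D_1+D_2+D_3=\phi\,\big(\|a\xi\|^2+\|a^*\eta\|^2\big)
-2\,\mathrm{Re}\,\ip{ba^*a\xi}{a^*\eta}.
\]
So (\ref{eq:key}) follows from (\ref{eq:cross}) and
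(\ref{eq:diag}).
\end{proof}

\begin{theorem}\label{thm:1}
If $\dim E=n$, then every $E$-system has value at most $(n+1)/2$.
Consequently $\alpha(E)\le(n+1)/2$, and every bounded linear map
$u$ of rank $n$ between operator spaces satisfies
\[
\|u\|_{\cb}\le\frac{n+1}2\,\|u\|.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ultra}, applied to a constant sequence, we may
assume that the system has a norming pair. If $s=0$, then
$A(z)\xi=0$ for all $z$, so $X\xi=\sum B_iA_i\xi=0$ and $t=0$.
Otherwise $r+s>0$, and (\ref{eq:key}) gives $2t\le n+1$. The
remaining statements follow from (\ref{eq:alpha}) and
(\ref{eq:alphan}).
\end{proof}

Only commutation was used in the proof, so the result also applies
to the maximal $C^*$-norm. We write $\|\cdot\|_\varepsilon$ for
the injective tensor norm of Banach space theory.

\begin{corollary}
Let $\mathcal A$ and $\mathcal B$ be $C^*$-algebras, and let
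$x=\sum_{i=1}^na_i\otimes b_i\in\mathcal A\otimes\mathcal B$. Then
$\|x\|_{\max}\le\frac{n+1}2\|x\|_\varepsilon$.
\end{corollary}

\begin{proof}
We may assume that the $a_i$ are linearly independent and that
$\|x\|_\varepsilon=1$. Define $E$ by $\|z\|=\|\sum z_ia_i\|$. By
the Hahn--Banach theorem, $\|\sum w_ib_i\|\le\|w\|_*$. Hence any
two representations of $\mathcal A$ and $\mathcal B$ with
commuting ranges carry the $a_i$ and $b_i$ to an $E$-system.
\end{proof}

\section{Extremal systems and the anti-symmetric Fock
space}\label{sec:2}

For $J=\{j_1<\cdots<j_m\}\subset\{1,\ldots,n\}$ let
$e_J=e_{j_1}\wedge\cdots\wedge e_{j_m}$. These vectors form an
orthonormal basis of the anti-symmetric Fock space
$\bigoplus_{m=0}^n\wedge^m\CC^n$. As in \cite{NeaRus06}, let
\[
C^{n,k}_h:\wedge^{k-1}\CC^n\to\wedge^k\CC^n,\qquad
C^{n,k}_hx=h\wedge x,
\]
extended by zero to the other summands when convenient. The norm
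of $C_h^{n,k}$ is the Euclidean norm of $h$, and by \cite[Lemma
2.1]{NeaRus06} the space of these operators is completely
isometric to $H_n^k$. We first recall Paulsen's lower bound.

\begin{lemma}\label{lem:lower}
$\alpha(\ell_2^n)\ge\sqrt{k(n-k+1)}$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
Take $A_i=B_i=C^{n,k}_{e_i}$ in (\ref{eq:alpha}), and let
$\Omega_m=\sum_{|J|=m}e_J\otimes e_J$. For $|J|=k-1$, the operator
$A_i\otimes B_i$ sends $e_J\otimes e_J$ to
$e_{J\cup\{i\}}\otimes e_{J\cup\{i\}}$ if $i\notin J$, and to zero
otherwise. Hence $(\sum A_i\otimes B_i)\Omega_{k-1}=k\Omega_k$.
The lemma follows, since
$\|\Omega_k\|^2/\|\Omega_{k-1}\|^2=(n-k+1)/k$.
\end{proof}

For $n=2k-1$ this meets the bound of Theorem~\ref{thm:1}. We shall
show that there is essentially no other way to meet it. In the
next two lemmas, $(\xi,\eta)$ is a norming pair for an $E$-system
of value $t=(n+1)/2$. By (\ref{eq:key}), $D_1$ and $D_3$ then
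vanish almost everywhere. Since $\phi I-aa^*\ge0$, this means that
\begin{align}
aa^*a\xi&=\phi\,a\xi,\label{eq:e1}\\
ba^*a\xi&=\phi\,a^*\eta\label{eq:e2}
\end{align}
for almost every $z$. By continuity, (\ref{eq:e1}) holds for every
$z$.

\begin{lemma}\label{lem:hilbert}
$E$ is isometric to $\ell_2^n$.
\end{lemma}

\begin{proof}
Since $t\ne0$, there is a vector $v$ for which the linear form
$z\mapsto\ip{A(z)\xi}{v}$ is not zero. After a change of basis we
may assume that this form is $z_1$. By (\ref{eq:e1}),
$z_1\phi(z)=\ip{aa^*a\xi}{v}$ is a polynomial which is homogeneous
of degree two in $z$ and of degree one in $\bar z$. Collecting the
monomials which contain $z_1$, we write
\[
z_1\phi(z)=z_1Q(z)+\sum_{j=1}^n\bar z_jP_j(z'),\qquad
z'=(z_2,\ldots,z_n),
\]
where $Q(z)=\sum q_{ij}z_i\bar z_j$ and the $P_j$ are polynomials
in $z'$. Setting $z_1=0$ shows that
$\sum_{j\ge2}\bar z_jP_j(z')=0$. Thus
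\[
\phi(z)-Q(z)=\frac{\bar z_1}{z_1}P_1(z')\qquad(z_1\ne0).
\]
The left side is continuous on $\CC^n$. Letting $z_1$ tend to $0$
through real and then through imaginary values gives
$P_1(z')=-P_1(z')$. Hence $\phi=Q$, and the norm of $E$ satisfies
the parallelogram law.
\end{proof}

We may therefore take $E=\ell_2^n$. Then $b=\sum\bar z_iB_i$, the
identity (\ref{eq:e2}) also holds for every $z$, and
\[
S=\sum_iA_iA_i^*,\qquad T=\sum_iA_i^*A_i.
\]
The operators $A_i^*,B_i^*$ form another $\ell_2^n$-system of
value $t$, with norming pair $(\eta,\xi)$. We call it the {\it
adjoint system}.

\begin{lemma}\label{lem:relations}
We have $S\eta=t\eta$ and $T\xi=t\xi$. Moreover
$A_i^*\eta=B_i\xi$ and $A_i\xi=B_i^*\eta$ for every $i$.
\end{lemma}

\begin{proof}
Let $L=\sum_j\partial_j\bar\partial_j$. Direct differentiation
gives
\begin{gather*}
L(aa^*a)=Sa+aT,\qquad L(ba^*a)=bT+a^*X,\\
L(\phi z_i)=(n+1)z_i,\qquad L(\phi\bar z_i)=(n+1)\bar z_i.
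\end{gather*}
Apply $L$ to (\ref{eq:e1}) and (\ref{eq:e2}) and compare
coefficients. Using $n+1=2t$ and $X\xi=t\eta$, we obtain
\begin{align}
SA_i\xi+A_iT\xi&=2tA_i\xi,\label{eq:e3}\\
B_iT\xi&=tA_i^*\eta.\label{eq:e4}
\end{align}
Multiplying (\ref{eq:e3}) by $B_i$ and (\ref{eq:e4}) by $A_i$, and
summing over $i$, gives
\[
tS\eta+XT\xi=2t^2\eta,\qquad XT\xi=tS\eta.
\]
Hence $S\eta=t\eta$. The same argument for the adjoint system
gives $T\xi=t\xi$. Now (\ref{eq:e4}) reads $B_i\xi=A_i^*\eta$, and
for the adjoint system this becomes $B_i^*\eta=A_i\xi$.
\end{proof}

The last step is to recognize a Hilbert space of multiples of
partial isometries as a space of creation operators. Results of
this kind belong to the structure theory of
\cite{AraFri78,NeaRus03,NeaRus06}. In the case at hand there is a
short direct argument.

\begin{theorem}\label{thm:2}
Let $\dim E=n$, and let $(\xi,\eta)$ be a norming pair for an
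$E$-system on $H$ of value $(n+1)/2$. Then $n=2k-1$ for an integer
$k$, and $E$ is isometric to $\ell_2^n$. After identifying $E$
with $\ell_2^n$, there are a Hilbert space $M$ and isometries
\[
U:(\wedge^{k-1}\CC^n)\otimes M\to H,\qquad
V:(\wedge^k\CC^n)\otimes M\to H,
\]
whose ranges contain $\xi$ and $\eta$ respectively, such that for
all $z$,
\[
A(z)U=V(C_z^{n,k}\otimes I),\qquad
A(z)^*V=U(C_z^{n,k}\otimes I)^*.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hilbert} we may take $E=\ell_2^n$. Let
$\mathcal N$ be the commutant of $\{A_i,A_i^*:1\le i\le n\}$. It
contains every $B_i$ and $B_i^*$. Let $H_0$ and $H_1$ be the
closures of $\mathcal N\xi$ and $\mathcal N\eta$. By
Lemma~\ref{lem:relations},
\begin{equation}\label{eq:corner}
A_iH_0\subset H_1,\quad A_i^*H_1\subset H_0,\quad
T|_{H_0}=tI,\quad S|_{H_1}=tI.
\end{equation}
By (\ref{eq:e1}), $aa^*a=\phi\,a$ on $H_0$. Comparing
coefficients, we have on $H_0$
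\begin{equation}\label{eq:triple}
A_iA_j^*A_l+A_lA_j^*A_i=\delta_{ij}A_l+\delta_{lj}A_i.
\end{equation}

On the external direct sum $H_0\oplus H_1$, let $P$ be the
projection onto the first summand, let
$\tilde A_i(x,y)=(0,A_ix)$, and put
\[
G_{ij}=\delta_{ij}P+[\tilde A_i,\tilde A_j^*]
=(\delta_{ij}I-A_j^*A_i)\oplus A_iA_j^*.
\]
Then $G_{ij}^*=G_{ji}$, and (\ref{eq:triple}) and its adjoint say
that
\begin{equation}\label{eq:cov}
[G_{ij},\tilde A_l]=\delta_{jl}\tilde A_i,\qquad
[G_{ij},\tilde A_m^*]=-\delta_{im}\tilde A_j^*.
\end{equation}
Since $G_{ij}$ commutes with $P$, the Jacobi identity yields
\[
[G_{ij},G_{lm}]
=\delta_{jl}[\tilde A_i,\tilde A_m^*]
-\delta_{im}[\tilde A_l,\tilde A_j^*]
=\delta_{jl}G_{im}-\delta_{im}G_{lj}.
\]
So the $G_{ij}$ define a $*$-representation of $\mathfrak{gl}_n$
by bounded operators. In particular the $G_{ii}$ commute. They are
projections, because each $\tilde A_i$ is a partial isometry by
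(\ref{eq:triple}). By (\ref{eq:corner}) their sum is
$(t-1)I\oplus tI$. Hence $t$ is an integer $k$, and $n=2k-1$.

As the $G_{ii}$ have integer spectrum, the representation
integrates to a unitary representation of $U(n)$, which leaves
$H_0$ and $H_1$ invariant. All weights have entries $0$ or $1$,
with sum $k-1$ on $H_0$ and sum $k$ on $H_1$. This leaves one
possible highest weight on each space, so that
\[
H_0\cong(\wedge^{k-1}\CC^n)\otimes M_0,\qquad
H_1\cong(\wedge^k\CC^n)\otimes M_1
\]
for some multiplicity spaces $M_0$ and $M_1$. By (\ref{eq:cov}),
the map $z\otimes x\mapsto A(z)x$ from $\CC^n\otimes H_0$ to $H_1$
is an intertwiner. The representation $\wedge^k\CC^n$ occurs
exactly once in $\CC^n\otimes\wedge^{k-1}\CC^n$. Schur's lemma
therefore gives $A(z)|_{H_0}=C_z^{n,k}\otimes W$ for some operator
$W:M_0\to M_1$. Comparing (\ref{eq:corner}) with (\ref{eq:sums}),
where $n-k+1=k=t$, shows that $W$ is unitary. Identify $M_0$ and
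$M_1$ by means of $W$, and let $U$ and $V$ be the inclusions of
$H_0$ and $H_1$ in $H$.
\end{proof}

\begin{theorem}\label{thm:3}
\begin{description}
\item[(a)] If $n$ is odd, then
$\alpha(n)=\alpha(\ell_2^n)=(n+1)/2$, and $\alpha(E)<(n+1)/2$ for
every $n$-dimensional space $E$ which is not isometric to
$\ell_2^n$.
\item[(b)] If $n$ is even, then
\[
\frac{n+1}2-\frac1{4n}<\frac{\sqrt{n(n+2)}}2
\le\alpha(\ell_2^n)\le\alpha(n)<\frac{n+1}2.
\]
\end{description}
\end{theorem}

\begin{proof}
The non-strict inequalities, and hence the equalities in (a),
follow from (\ref{eq:alphan}), Theorem~\ref{thm:1}, and
Lemma~\ref{lem:lower} with $k=\lceil n/2\rceil$. If $\dim E=n$ and
$\alpha(E)=(n+1)/2$, then Lemma~\ref{lem:ultra} and
Theorem~\ref{thm:2} show that $n$ is odd and $E$ is Hilbertian.
This finishes (a).

The function $E\mapsto\alpha(E)$ is continuous on the
Banach--Mazur compactum of each dimension, so the supremum in
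(\ref{eq:alphan}) is attained. Spaces of dimension less than $n$
have $\alpha(E)\le n/2$, and the last inequality in (b) follows.
The first holds because
$n+1-\sqrt{n(n+2)}=\big(n+1+\sqrt{n(n+2)}\big)^{-1}<1/(2n)$.
\end{proof}

\begin{remark}
If $v:\MIN(E)\to\MAX(E)$ is any isomorphism, then $v^{-1}$ has
completely bounded norm $\|v^{-1}\|$ as a map of $\MIN(E)$ into
itself, so that $\alpha(E)\le\|v\|_{\cb}\|v^{-1}\|$. Thus
$\alpha(E)$ is the completely bounded Banach--Mazur distance
between $\MIN(E)$ and $\MAX(E)$, and for odd $n$,
\[
\mathrm d_{\cb}\big(\MIN(\ell_2^n),\MAX(\ell_2^n)\big)=\frac{n+1}2.
\]
\end{remark}

\section{The spaces $\ell_\infty^n$ and $\ell_1^n$}\label{sec:3}

The number $\alpha(\ell_\infty^n)=\alpha(\ell_1^n)$ is the
supremum of the completely bounded norms of contractions from the
commutative $C^*$-algebra $\ell_\infty^n$ into $B(H)$. To estimate
it we again test the row and column sums against a norming pair,
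but now we average over the torus. This produces diagonal terms
$A_jA_j^*A_j$, which will be controlled through the moments of a
measure on $[0,1]$.

\begin{lemma}\label{lem:torus}
Suppose that an $\ell_\infty^n$-system of value $t>0$ has a
norming pair. Then there is a positive measure $\nu$ on $[0,1]$ of
total mass $n$ whose moments $m_j=\int x^j\,d\nu$ satisfy
$0<m_2\le1$ and
\[
t\le m_1,\qquad t\le\frac{m_3}{m_2}+\sqrt{(n-1)(1-m_2)}.
\]
\end{lemma}

\begin{proof}
All the $A_j$ and $B_j$ are contractions. Let $(\xi,\eta)$ be the
norming pair, and define $\nu$ by
\[
\int f\,d\nu=\frac12\sum_{j=1}^n
\Big(\ip{f(|A_j|)\xi}{\xi}+\ip{f(|A_j^*|)\eta}{\eta}\Big).
\]
Put $\kappa=\sum_j\ip{A_jA_j^*A_jB_j\xi}{\eta}$. If $W$ is $A_j$
or $A_jA_j^*A_j$, then $B_j$ commutes with $|W|$, and the polar
decomposition of $W$ gives
\[
|\ip{WB_j\xi}{\eta}|
\le\big\||W|^{1/2}B_j\xi\big\|\,\big\||W^*|^{1/2}\eta\big\|
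\le\tfrac12\Big(\ip{|W|\xi}{\xi}+\ip{|W^*|\eta}{\eta}\Big).
\]
For $W=A_jA_j^*A_j$ we have $|W|=|A_j|^3$ and $|W^*|=|A_j^*|^3$.
Summing over $j$, we get $t\le m_1$ and $|\kappa|\le m_3$. In
particular $m_2>0$.

In this proof, let $z$ be distributed according to Haar measure on
the torus $\mathbb T^n$, so that $a=A(z)$ is a contraction. The
means of $aa^*$ and $a^*a$ are $S=\sum A_iA_i^*$ and
$T=\sum A_i^*A_i$. Hence $r=\ip{S\eta}{\eta}$ and
$s=\ip{T\xi}{\xi}$ lie in $[0,1]$, and $m_2=(r+s)/2\le1$.

The functions $1$ and $z_i\bar z_j$ ($i\ne j$) are orthonormal.
Averaging the inequality $\|aa^*\eta\|^2\le\|a^*\eta\|^2$
therefore gives
\[
\sum_{i\ne j}\|A_iA_j^*\eta\|^2\le r-\|S\eta\|^2\le r(1-r).
\]
We also have $\sum_{i\ne j}\|A_iB_j\xi\|^2\le(n-1)s$, and
\[
\sum_{i\ne j}\ip{A_iB_j\xi}{A_iA_j^*\eta}
=\ip{XT\xi}{\eta}-\kappa=ts-\kappa.
\]
By the Cauchy--Schwarz inequality,
\[
ts\le m_3+\sqrt{(n-1)rs}\,\sqrt{1-r}.
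\]
The operators $A_i^*,B_i^*$ form an $\ell_\infty^n$-system with
norming pair $(\eta,\xi)$ and the same measure $\nu$. So the same
inequality holds with $r$ and $s$ interchanged. Take the mean of
the two inequalities, and use $\sqrt{rs}\le m_2$ and the concavity
of the square root. The result is
\[
tm_2\le m_3+m_2\sqrt{(n-1)(1-m_2)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:moments}
Let $n\ge2$ and $c=\sqrt{(n+1)/2}$. Let $\nu$ be a positive
measure on $[0,1]$ of total mass $n$ whose moments satisfy $m_1>c$
and $m_2\le1$. Then
\[
\frac{m_3}{m_2}+\sqrt{(n-1)(1-m_2)}\le c.
\]
\end{lemma}

\begin{proof}
Since $m_2\ge m_1^2/n>(n+1)/(2n)$, we can write $m_2=(1+y^2)/2$
with $n^{-1/2}<y\le1$. By the Cauchy--Schwarz inequality in
$\mathbb R^2$,
\[
y+\sqrt{(n-1)(1-m_2)}=y+\sqrt{\frac{n-1}2}\sqrt{1-y^2}\le c.
\]
It therefore suffices to prove that $m_3\le ym_2$.

We have $m_2\le1<c<m_1\le n$. The Cauchy--Schwarz inequality for
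the measure $(1-x)\,d\nu$ gives
\[
(c-m_2)^2\le(m_1-m_2)^2\le(n-m_1)(m_2-m_3)\le(n-c)(m_2-m_3).
\]
So we need only show that
\[
\Delta:=(c-m_2)^2-(n-c)(1-y)m_2\ge0.
\]
Put $\tau=c-1$ and $v=(1-y^2)/2$. Then $c-m_2=\tau+v$ and
$n-c=\tau(2\tau+3)$. With $p=1-y+y^2$ and $q=1-2y+3y^2$, expansion
gives
\[
\Delta=yp\,\tau^2-\tfrac12(1-y)q\,\tau+v^2.
\]

Suppose first that $y\le1/2$, so that $q\le p$. Since
$(2\tau+1)^2=(2c-1)^2\ge2c^2-1=n$, we have $(2\tau+1)y\ge1$, that
is, $y\tau\ge(1-y)/2$. Hence $yp\tau^2\ge\frac12(1-y)q\tau$, and
$\Delta\ge0$.

Suppose next that $y\ge1/2$. Then $q-2y=(1-y)(1-3y)\le0$. Since
$p\ge y$,
\[
yp\tau^2+v^2\ge2\tau v\sqrt{yp}\ge\tau(1-y)y
\ge\tfrac12(1-y)q\tau,
\]
and again $\Delta\ge0$.
\end{proof}

\begin{theorem}\label{thm:4}
For every $n\ge1$,
\[
\sqrt{\frac n2}\le\alpha(\ell_\infty^n)=\alpha(\ell_1^n)
\le\sqrt{\frac{n+1}2}.
\]
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. By
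Lemma~\ref{lem:ultra}, Lemma~\ref{lem:torus} applies with
$t=\alpha(\ell_\infty^n)$. If $m_1\le\sqrt{(n+1)/2}$, the upper
bound follows from $t\le m_1$. Otherwise it follows from the
second inequality of Lemma~\ref{lem:torus} and from
Lemma~\ref{lem:moments}.

For the known lower bound, let $\gamma_j$ be the sum of the
creation operator of $e_j$ on the whole anti-symmetric Fock space
and its adjoint. The $\gamma_j$ are anticommuting self-adjoint
unitaries with real matrices in the basis $(e_J)$. We have
\[
\gamma(z)\gamma(z)^*+\gamma(z)^*\gamma(z)=2\sum_j|z_j|^2I,
\]
so $A_j=\gamma_j/\sqrt{2n}$ and $B_j=\gamma_j$ satisfy
(\ref{eq:contr}) for $E=\ell_\infty^n$. Each
$\gamma_j\otimes\gamma_j$ fixes $\sum_Je_J\otimes e_J$, and
therefore $\|\sum A_j\otimes B_j\|\ge\sqrt{n/2}$.
\end{proof}

\begin{remark}
The same operators show that complex scalars are essential in
Theorem~\ref{thm:1}. For $x\in\mathbb R^n$ the norm of $\gamma(x)$
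is the Euclidean norm of $x$, while
$\|\sum\gamma_j\otimes\gamma_j\|=n$. So for real operator spaces
the classical constant $n$ cannot be lowered.
\end{remark}

\medskip

The obstruction to equality for even $n$ in Theorem~\ref{thm:2} is
that the Fock space then has no middle pair of levels. It is
natural to ask whether the nearest pairs give the exact value.

\begin{problem}
Is $\alpha(n)=\alpha(\ell_2^n)=\frac12\sqrt{n(n+2)}$ for every
even $n$?
\end{problem}

Theorem~\ref{thm:4} leaves an interval whose length tends to zero
as $n\to\infty$.

\begin{problem}
Find the exact value of $\alpha(\ell_\infty^n)$ for $n\ge3$.
\end{problem}

By Theorems~\ref{thm:3} and~\ref{thm:4}, the ratio of
$\alpha(\ell_p^n)$ to $(n/2)^{1/2+1/p}$ tends to $1$ as
$n\to\infty$ when $p=2$ and when $p=\infty$.

\begin{problem}
Does the same hold for $2<p<\infty$?
\end{problem}

\end{document}
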